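\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\uu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\rr}{\bm{r}}
\newcommand{\lv}{\bm{l}}
\newcommand{\one}{\mathbf{1}}
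\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title[A first moment proof of the overlap decay]{A first moment proof of the optimal decay of
non-Hermitian eigenvector overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cipolloni, Erd\H{o}s and Xu showed that the normalized overlap of two eigenvectors of a real or
complex i.i.d.\ matrix decays quadratically in the distance of their eigenvalues, uniformly in the
spectrum. We give a short proof of their theorem under the same assumptions. We sample two Gaussian
approximate eigenvectors and estimate the first moment of the weight of strongly overlapping pairs,
one row of the matrix at a time. The only random matrix inputs are the local law for the diagonal
entries of a single resolvent and the bound on the spectral radius. The bulk, the edge and the two
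symmetry classes are covered by one argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an $n\times n$ matrix whose entries are independent, identically distributed, centered
and of variance $1/n$. Since $X$ is far from normal, its eigenvectors are not orthogonal. If the
eigenvalues $\sigma_i$ are simple, we write
\[
X\rr_i=\sigma_i\rr_i,\qquad \lv_i^tX=\sigma_i\lv_i^t,\qquad \lv_i^t\rr_j=\delta_{ij},
\]
and we measure the lack of orthogonality by the \emph{overlaps}
$\cO_{ij}:=\langle\rr_j,\rr_i\rangle\langle\lv_j,\lv_i\rangle$. The diagonal ones are the squared
condition numbers of the eigenvalues. The off-diagonal ones describe how the responses of two
eigenvalues to the same noise are correlated.

For Gaussian entries the study of overlaps goes back to Chalker and Mehlig \cite{CM98}, and precise
results were obtained by Bourgade and Dubach \cite{BD20} and by Fyodorov \cite{Fyo18}.
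Benaych-Georges and Zeitouni \cite{BGZ18} showed, for a class of invariant ensembles, that the
cosine of the angle between $\rr_i$ and $\rr_j$ is sub-Gaussian on the scale
$1/(\sqrt n|\sigma_i-\sigma_j|)$. For general entries, after weaker estimates in the bulk
\cite{CES24} and at the edge \cite{CEX23}, Cipolloni, Erd\H{o}s and Xu \cite{CEX26} proved the
optimal bound
\begin{equation}\label{eq:intro}
\frac{|\cO_{ij}|}{\sqrt{\cO_{ii}\cO_{jj}}}\le\frac{n^\xi}{n|\sigma_i-\sigma_j|^2+1}.
\end{equation}
They deduce it from a local law for the product of two resolvents of the Hermitisation of $X$. That
law is proven with the zigzag strategy, which alternates a characteristic flow with a Green function
comparison. It involves averaged and isotropic chains of up to three resolvents, two nested
iterations and a detailed analysis of the two-body stability operator. The more recent bulk
estimates on singular vector overlaps in \cite{CEK26} also belong to the framework of
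multi-resolvent local laws. The purpose of this paper is to prove \eqref{eq:intro} without any of
these tools.

Our starting point is the reason why \eqref{eq:intro} holds for Gaussian matrices. On the plane
spanned by two unit eigenvectors $\rr,\rr'$ with eigenvalues $\sigma,\sigma'$, the matrix $X$ is
triangular, and its corner entry $t$ satisfies $|t|\ge|\sigma-\sigma'||\langle\rr,\rr'\rangle|$.
The Gaussian density penalizes such a plane by a factor $e^{-cn|t|^2}$. This penalty is
exponential, so \emph{we may lose a factor $e^{n^\epsilon}$ in all other estimates}. That is enough
room to treat general entries, in three steps.

\begin{enumerate}
\item[(i)] We replace the eigenvectors by independent Gaussian vectors $\uu,\vv$ whose covariances
are proportional to $[(X-z_i)^*(X-z_i)+\eta_i^2]^{-1}$, with $z_1\approx\sigma$ and
$z_2\approx\sigma'$. They inherit the overlap of $\rr,\rr'$ up to a factor $n^{-\epsilon}$, and by
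the single resolvent local law they are delocalized. The normalization of their law is a
determinant with an explicit expectation.

\item[(ii)] For fixed $\uu,\vv$, the unnormalized density is a product over the rows of $X$. Its
expectation is therefore a product of $n$ values of one smoothed density on $\R^4$, to which a local
limit theorem applies. Relative errors of order $1/n$ per row are affordable. The term of order
$n^{-1/2}$ is odd, and we remove it by flipping the signs of the coordinates $(u_a,v_a)$.

\item[(iii)] We are left with the integral that one would get for Gaussian $X$. It is controlled by
an elementary inequality for $4\times4$ matrices, which produces the penalty described above.
\end{enumerate}

We close with the origins of the ingredients. The reduction of \eqref{eq:intro} to a trace of two
resolvents is taken from \cite{CEX26}. Transferring a first moment bound to a Gibbs measure through
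a lower bound on the partition function is the planting argument of Achlioptas and Coja-Oghlan
\cite{ACO08}. Related uses of first moments in spectral problems include the counting of almost
eigenvectors of regular graphs by Backhausz and Szegedy \cite{BS19}, the annealed spherical
integrals of Guionnet and Husson \cite{GH20}, and the Kac--Rice approach of Fyodorov \cite{Fyo25}.
The computation closest to step (iii) is Osman's exact analysis of the real Ginibre ensemble. A
$2\times2$ version of our function $\Phi$ in \eqref{eq:Phi}, together with its first lower bound,
appears in \cite[Eqs.~(1.32)--(1.33)]{Osm26}. Formula \eqref{eq:duality} for the expected
determinant is a case of the dualities known for Gaussian matrices, see e.g.\ \cite{Gre16}. The
local limit theorem in step (ii) is proven by Cram\'er's classical tilting method \cite{Pet75}. Our
contribution is to combine these ideas into a proof for general i.i.d.\ matrices.

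\subsection*{Conventions and notations}
We put $[n]:=\{1,\dots,n\}$ and $\langle\bm x,\bm y\rangle:=\sum_a\overline{x_a}y_a$. The operator
and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_\HS$, and $\Tr$ is the unnormalized trace.
The constants $c,C>0$, and those hidden in $\lesssim$ and $O(\cdot)$, depend only on the moment
bounds in Assumption~\ref{ass}. We always take $n$ large, depending on all fixed parameters. An
event holds \emph{with very high probability} if, for every fixed $p$, it fails with probability at
most $n^{-p}$ for $n\ge n_0(p)$. Uniformity in a parameter means that $n_0$ does not depend on it.

\section{Main results}

The entries of $X$ are independent, with $x_{ab}\stackrel{\dd}{=}n^{-1/2}\chi$, where $\chi$ is
either real or complex.

\begin{assumption}\label{ass}
We have $\E\chi=0$, $\E|\chi|^2=1$ and $\E|\chi|^p\le C_p$ for all $p\in\mathbb N$. In the complex
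case we also have $\E\chi^2=0$.
\end{assumption}

The following is \cite[Theorem 2.2]{CEX26}, including its extension to multiple eigenvalues in
\cite[Remark 2.3]{CEX26}.

\begin{theorem}\label{thm:main}
Let $X$ satisfy Assumption~\ref{ass} and fix $\xi>0$. With very high probability,
\begin{equation}\label{eq:main}
\big(n|\sigma-\sigma'|^2+1\big)\left[\frac{|\langle\rr,\rr'\rangle|^2}{\|\rr\|^2\|\rr'\|^2}
+\frac{|\langle\lv,\lv'\rangle|^2}{\|\lv\|^2\|\lv'\|^2}\right]\le n^\xi
\end{equation}
holds simultaneously for all eigenvalues $\sigma,\sigma'$ of $X$ and all corresponding right
eigenvectors $\rr,\rr'$ and left eigenvectors $\lv,\lv'$. On the same event, if the spectrum is
simple, \eqref{eq:intro} holds for all $i,j\in[n]$.
\end{theorem}

\begin{remark}
The two-resolvent local laws \cite[Theorems 3.4--3.5]{CEX26} also identify a deterministic leading
term, and they are of independent interest. We neither use nor reprove them. Our argument yields
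only the upper bound that is needed for \eqref{eq:main}, see \eqref{eq:ImIm}.
\end{remark}

\section{Proof strategy: Sampling approximate eigenvectors}

In Section~\ref{sec:inputs} we recall the two known results that we use. In Section~\ref{sec:two}
we state a bound for two resolvents and deduce Theorem~\ref{thm:main}. In Section~\ref{sec:first}
we reduce this bound to four statements, which are proven in the rest of the paper.

\subsection{Local law for one resolvent}\label{sec:inputs}
For $z\in\C$ and $\eta>0$ let
\[
G^z(\ii\eta):=\begin{pmatrix}-\ii\eta&X-z\\(X-z)^*&-\ii\eta\end{pmatrix}^{-1},
\]
and let $\rho=\rho^z(\eta)$ be the unique positive solution of
\begin{equation}\label{eq:dyson}
\rho(\eta+\rho)+\frac{|z|^2\rho}{\eta+\rho}=1.
\end{equation}
This is the usual Dyson equation for $m^z(\ii\eta)=\ii\rho$.

\begin{theorem}[\cite{AEK18,AEK21}]\label{thm:inputs}
Under Assumption~\ref{ass} there is $\tau>0$ such that the following hold for any fixed
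$\epsilon,\xi>0$.
\begin{enumerate}
\item[(a)] Uniformly in $|z|\le1+\tau$ and $0<\eta\le1$ with $n\eta\rho\ge n^\epsilon$, with very
high probability
\[
\max_{a\in[2n]}\big|G^z(\ii\eta)_{aa}-\ii\rho\big|\le n^\xi\sqrt{\frac{\rho}{n\eta}}.
\]
\item[(b)] With very high probability the spectral radius satisfies
$\varrho(X)\le1+n^{-1/2+\xi}$.
\end{enumerate}
\end{theorem}

Part (a) is contained in \cite[Theorem 5.2]{AEK18} in the bulk (see also \cite{BYY14}) and in
\cite[Theorem 5.2]{AEK21} near the unit circle. Part (b) is the upper bound in
\cite[Theorem 2.1]{AEK21}.\footnote{The upper bound does not need the density assumption (A3) of
\cite{AEK21}. Indeed, let $Y$ be an independent complex Ginibre matrix and $r:=1+n^{-1/2+\xi/2}$.
The function $t\mapsto(\varrho(X+tY)-r)_+$ is subharmonic by Vesentini's theorem, so
$\E(\varrho(X)-r)_+\le\E(\varrho(X+Y/n)-r)_+$. Since $X+Y/n$ satisfies (A3), the right side is
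$O(n^{-p})$ for every $p$.} Both are also taken as known inputs in \cite{CEX26}.

From now on we fix $0<\epsilon<1/10$ and set
\[
\ell:=n^{-1+\epsilon},\qquad L:=\log n,\qquad \cD:=\{z\in\C:|z|^2\le1+\sqrt\ell\}.
\]
For $z\in\cD$ we choose $\eta$ so that $\eta\rho=\ell$. Explicitly, let $\kappa=\kappa(z)>0$ solve
\begin{equation}\label{eq:kappa}
\ell\,\frac{1+\kappa}{\kappa}+\frac{|z|^2}{1+\kappa}=1,\qquad\text{i.e.}\qquad
\kappa(1+\kappa-|z|^2)=\ell(1+\kappa)^2.
\end{equation}
Then $\eta:=\sqrt{\ell\kappa}$ and $\rho:=\sqrt{\ell/\kappa}$ satisfy \eqref{eq:dyson}. The left
side of the first equation in \eqref{eq:kappa} decreases in $\kappa$. It is larger than $1$ at
$\kappa=\ell$ and smaller than $1$ at $\kappa=2\sqrt\ell$. Hence $\kappa$ is well defined, and
\begin{equation}\label{eq:kappabounds}
\ell\le\kappa\le2\sqrt\ell,\qquad \kappa(1-|z|^2)\ge-2\ell.
\end{equation}
We work with the matrix and the determinant
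\begin{equation}\label{eq:Sigma}
\Sigma^z:=\big[\kappa^{-1}(X-z)^*(X-z)+\ell\big]^{-1},\qquad
D^z:=\det\big[(X-z)^*(X-z)+\eta^2\big]=\frac{\kappa^n}{\det\Sigma^z}.
\end{equation}
The lower right block of $G^z(\ii\eta)$ equals $\ii\rho\Sigma^z$. Thus
Theorem~\ref{thm:inputs}(a), with $\xi=\epsilon/4$, shows that
\begin{equation}\label{eq:diag}
\max_{a\in[n]}|\Sigma^z_{aa}-1|\le\tfrac1{10}
\end{equation}
with very high probability, uniformly in $z\in\cD$. This is our only use of the local law.

\subsection{An upper bound for two resolvents}\label{sec:two}
Given $z_1,z_2\in\cD$, we write $\kappa_i,\eta_i,\rho_i,\Sigma_i,D_i$ for the quantities attached
to $z_i$.

\begin{theorem}\label{thm:two}
Let $\Lambda:=1000$. Uniformly in $z_1,z_2\in\cD$, with very high probability
\begin{equation}\label{eq:two}
|z_1-z_2|^2\Tr\Sigma_1\Sigma_2\le\Lambda n^2\ell.
\end{equation}
\end{theorem}

Applied to $X$ and to $X^t$, this gives, in the language of \cite{CEX26},
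\begin{equation}\label{eq:ImIm}
\frac1{2n}\Tr\big[\Im G^{z_1}(\ii\eta_1)\,\Im G^{z_2}(\ii\eta_2)\big]\lesssim
n^\epsilon\frac{\rho_1\rho_2}{|z_1-z_2|^2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a $1/n$-net of $\cD$ with $O(n^2)$ points. With very high probability the spectrum of $X$ lies
in $\cD$, by Theorem~\ref{thm:inputs}(b), and \eqref{eq:two} holds for all pairs of net points. On
this event let $\rr,\rr'$ be unit right eigenvectors with eigenvalues $\sigma,\sigma'$, and pick net
points $z_1,z_2$ within $1/n$ of $\sigma,\sigma'$. By \eqref{eq:kappabounds},
\[
\langle\rr,\Sigma_1^{-1}\rr\rangle=\kappa_1^{-1}|\sigma-z_1|^2+\ell\le2\ell.
\]
The Cauchy--Schwarz inequality
$|\langle\bm x,\rr\rangle|^2\le\langle\bm x,\Sigma_1\bm x\rangle\langle\rr,\Sigma_1^{-1}\rr\rangle$
then shows that $\rr\rr^*\le2\ell\Sigma_1$. In the same way $\rr'\rr'^*\le2\ell\Sigma_2$, so
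$|\langle\rr,\rr'\rangle|^2\le4\ell^2\Tr\Sigma_1\Sigma_2$. Therefore
\[
\big(n|\sigma-\sigma'|^2+1\big)|\langle\rr,\rr'\rangle|^2
\le2n|z_1-z_2|^2|\langle\rr,\rr'\rangle|^2+2\le8\Lambda(n\ell)^3+2\lesssim n^{3\epsilon}.
\]
The left eigenvectors of $X$ are the right eigenvectors of $X^t$, which has the same law as $X$.
Choosing $\epsilon<\xi/3$ gives \eqref{eq:main}. The left side of \eqref{eq:intro} is the product
of the square roots of the two fractions in \eqref{eq:main}, so \eqref{eq:intro} follows as well.
\end{proof}

\subsection{The first moment argument}\label{sec:first}
Fix $z_1,z_2\in\cD$. We identify $\C^2$ with $\R^4$ by taking real and imaginary parts. A
\emph{configuration} is a pair $w=(\uu,\vv)\in\C^n\times\C^n$, which we view as a list of $n$
points $w_a:=(u_a,v_a)\in\R^4$. Products such as $\chi w_a$ are formed in $\C^2$ and then regarded
as vectors in $\R^4$. Let $Z$ and $K$ be the real $4\times4$ matrices of the maps
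\[
Z(y_1,y_2):=(z_1y_1,z_2y_2),\qquad K(y_1,y_2):=(\kappa_1y_1,\kappa_2y_2),\qquad (y_1,y_2)\in\C^2.
\]
The matrix $Z$ is normal and commutes with $K$, and
$ZZ^t=\diag(|z_1|^2,|z_1|^2,|z_2|^2,|z_2|^2)$. We write $\varphi_B$ for the centered Gaussian
density on $\R^4$ with covariance $B$.

Given $X$, let $\mu_X$ be the law of two independent, circularly symmetric complex Gaussian vectors
$\uu,\vv$ with covariances $2\Sigma_1$ and $2\Sigma_2$. By \eqref{eq:Sigma},
\begin{equation}\label{eq:density}
\mu_X(\dd w)=D_1D_2\,e^{-\frac\ell2(\|\uu\|^2+\|\vv\|^2)}
\prod_{a=1}^n\varphi_K\Big(Zw_a-\sum_{b=1}^nx_{ab}w_b\Big)\,\dd w.
\end{equation}
To each configuration we attach the real $4\times4$ matrices
\begin{equation}\label{eq:Q}
\Gamma(w):=\frac1n\sum_aw_aw_a^t,\qquad Q(w):=\frac1n\sum_a\E(\chi w_a)(\chi w_a)^t,\qquad
A(w):=Q(w)+K.
\end{equation}
In the real case $Q=\Gamma$. In the complex case $\E\chi^2=0$ gives
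$Q=\frac12(\Gamma+J\Gamma J^t)$, where $J$ is the orthogonal matrix of multiplication by $\ii$ on
$\C^2$. The \emph{flat} and the \emph{bad} configurations are
\begin{equation}\label{eq:sets}
\cF:=\Big\{w:\ \max_a|w_a|\le L,\ \|\Gamma(w)-1\|\le\tfrac12\Big\},\qquad
\cB:=\Big\{w\in\cF:\ |z_1-z_2|^2|\langle\uu,\vv\rangle|^2\ge\Lambda n^2\ell\Big\}.
\end{equation}
These sets are deterministic. On $\cF$ we have $\frac12\le Q\le A\le2$.

The first lemma says that a violation of \eqref{eq:two} is detected by $\mu_X$, and the second one
controls the normalization in \eqref{eq:density}. Both are proven in Appendix~\ref{app}.

\begin{lemma}\label{lem:sample}
If \eqref{eq:diag} holds at $z_1$ and $z_2$, and \eqref{eq:two} fails, then $\mu_X(\cB)\ge1/30$.
\end{lemma}

\begin{lemma}\label{lem:det}
For every $z\in\cD$ we have $\E D^z\le2n\exp\big(n(|z|^2-1)+3n\ell\big)$.
\end{lemma}

If $X$ is Gaussian, the expectation of the product in \eqref{eq:density} is exactly
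\[
\Psi(w):=\prod_{a=1}^n\varphi_{A(w)}(Zw_a).
\]
The next two propositions, proven in Sections~\ref{sec:gauss} and~\ref{sec:comp}, bound the
integral of $\Psi$ and reduce general entries to it.

\begin{proposition}\label{prop:gauss}
We have
\[
\int_\cB\Psi(w)\,\dd w\lesssim n^{10}
\exp\Big(-n\sum_{i=1,2}(|z_i|^2-1)-\Big(\frac\Lambda{32}-8\Big)n\ell\Big).
\]
\end{proposition}

\begin{proposition}\label{prop:comp}
Let $\Omega$ be the event that $|x_{ab}|\le n^{-1/4}$ for all $a,b$. Then
\[
\E\Big[\one_\Omega\frac{\mu_X(\cB)}{D_1D_2}\Big]\le e^{CL^{12}}\int_\cB\Psi(w)\,\dd w.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\Xi\subset\Omega$ be the event on which, in addition, \eqref{eq:diag} holds at $z_1,z_2$ and
$D_i\le\exp(n(|z_i|^2-1)+4n\ell)$ for $i=1,2$. By Assumption~\ref{ass}, Lemma~\ref{lem:det} and
Markov's inequality, $\Xi$ has very high probability. If $\Xi$ occurs and \eqref{eq:two} fails,
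then Lemma~\ref{lem:sample} gives
\[
\one_\Omega\frac{\mu_X(\cB)}{D_1D_2}\ge\frac1{30}\exp\Big(-n\sum_{i=1,2}(|z_i|^2-1)-8n\ell\Big).
\]
By Propositions~\ref{prop:gauss}--\ref{prop:comp} and Markov's inequality, the probability of this
is at most
\[
Cn^{10}\exp\Big(CL^{12}-\Big(\frac\Lambda{32}-16\Big)n^\epsilon\Big)\le e^{-n^\epsilon}.\qedhere
\]
\end{proof}

\section{The Gaussian step: Proof of Proposition~\ref{prop:gauss}}\label{sec:gauss}

The decay in $|z_1-z_2|$ comes from the following inequality. It says that conjugating a normal
matrix increases its Hilbert--Schmidt norm by a definite amount.

\begin{lemma}\label{lem:normal}
Let $Z$ be a real normal matrix and let $A$ be real symmetric with $\frac12\le A\le2$. Then
\[
\Tr ZAZ^tA^{-1}\ge\Tr ZZ^t+\tfrac18\|[Z,A]\|_\HS^2.
\]
\end{lemma}

\begin{proof}
We work in an orthonormal eigenbasis of $A$, with eigenvalues $a_j$. Normality gives
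$\sum_{j,k}Z_{jk}^2\log(a_k/a_j)=\Tr(Z^tZ-ZZ^t)\log A=0$. Using Taylor's inequality
$x-1-\log x\ge(x-1)^2/(2\max\{1,x\}^2)$, we obtain
\[
\Tr ZAZ^tA^{-1}-\Tr ZZ^t=\sum_{j,k}Z_{jk}^2\Big(\frac{a_k}{a_j}-1-\log\frac{a_k}{a_j}\Big)
\ge\frac18\sum_{j,k}Z_{jk}^2(a_k-a_j)^2=\frac18\|[Z,A]\|_\HS^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
In the complex case we call a real $4\times4$ matrix \emph{admissible} if it commutes with $J$. In
the real case we call every matrix admissible. Admissible matrices are closed under sums, products,
transposes and inverses. They include $Q(w)$ and all complex linear maps of $\C^2$, in particular
$Z$ and $K$. By the formulas below \eqref{eq:Q},
\begin{equation}\label{eq:adm}
\frac1n\sum_aw_a^tBw_a=\Tr B\Gamma(w)=\Tr BQ(w)\qquad\text{for admissible }B.
\end{equation}
Taking $B=Z^tA^{-1}Z$, we can write $\Psi=h\,e^{-\frac n2(\Phi-4)}$, where
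\begin{equation}\label{eq:Phi}
h(w):=(2\pi e)^{-2n}(\det Q)^{-n/2},\qquad
\Phi(w):=\log\frac{\det A}{\det Q}+\Tr ZQZ^tA^{-1}.
\end{equation}

\emph{Lower bound on $\Phi$.} Let $w\in\cB$. Since $Q=A-K$ and $-\log(1-x)\ge x$, the first term of
$\Phi$ is at least $\Tr KA^{-1}$. Moreover, $ZKZ^t=KZZ^t$, and $K(1-ZZ^t)\ge-2\ell$ by
\eqref{eq:kappabounds}. Together with Lemma~\ref{lem:normal}, $[Z,A]=[Z,Q]$ and $\Tr A^{-1}\le8$,
this gives
\begin{equation}\label{eq:Philower}
\Phi\ge\Tr ZAZ^tA^{-1}+\Tr K(1-ZZ^t)A^{-1}\ge2|z_1|^2+2|z_2|^2+\tfrac18\|[Z,Q]\|_\HS^2-16\ell.
\end{equation}
We test the commutator against the admissible matrix $B(y_1,y_2):=(\alpha y_2,0)$, where
$|\alpha|=1$. It satisfies $\|B\|_\HS^2=2$ and $[B,Z]=(z_2-z_1)B$ as a map of $\C^2$. By
\eqref{eq:adm},
\[
\Tr B[Z,Q]=\Tr[B,Z]Q=\frac1n\Re\big[\alpha(z_2-z_1)\langle\uu,\vv\rangle\big].
\]
Optimizing over $\alpha$ and using the definition of $\cB$, we get
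$\|[Z,Q]\|_\HS^2\ge\Lambda\ell/2$. Hence \eqref{eq:Philower} implies
\begin{equation}\label{eq:Phifinal}
\frac n2(\Phi-4)\ge n\sum_{i=1,2}(|z_i|^2-1)+\Big(\frac\Lambda{32}-8\Big)n\ell
\qquad\text{on }\cB.
\end{equation}

\emph{Integral of $h$.} The symmetric matrix $Q$ has ten free entries, and they are bounded on
$\cF$. We may therefore split $\cF$ into $O(n^{10})$ measurable cells, on each of which these
entries vary by at most $1/n$. Fix a cell, and let $Q_0$ be the value of $Q$ at one of its points.
For $w$ in this cell we have $(\det Q(w))^{-n/2}\lesssim(\det Q_0)^{-n/2}$ and, by \eqref{eq:adm},
\[
\sum_aw_a^tQ_0^{-1}w_a=n\Tr Q_0^{-1}Q(w)=4n+O(1).
\]
Thus $h(w)\lesssim\prod_a\varphi_{Q_0}(w_a)$ on the cell. The right side is a probability density,
so $\int_\cF h\,\dd w\lesssim n^{10}$. Combining this with \eqref{eq:Phifinal} proves the
proposition.
\end{proof}

\section{The comparison step: Proof of Proposition~\ref{prop:comp}}\label{sec:comp}

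Let $\widetilde\chi:=\chi\one(|\chi|\le n^{1/4})$, and let
$\widetilde\chi_1,\dots,\widetilde\chi_n$ be independent copies of it. The contribution of one row
of $X$ to \eqref{eq:density} is described by the function
\[
f_w(y):=\E\,\varphi_K\Big(y-\frac1{\sqrt n}\sum_b\widetilde\chi_bw_b\Big),\qquad y\in\R^4.
\]
We need the following local limit theorem with a relative error bound. The smoothing by $\varphi_K$
makes any regularity assumption on $\chi$ unnecessary.

\begin{lemma}\label{lem:llt}
For every $w\in\cF$ there is an odd real polynomial $p_w$ on $\R^4$, of degree at most three and
with coefficients $O(L^3)$, such that
\[
f_w(y)=\varphi_{A(w)}(y)\Big(1+\frac{p_w(y)}{\sqrt n}+O\Big(\frac{L^{12}}n\Big)\Big),
\qquad |y|\le2L.
\]
\end{lemma}

We first show how the lemma implies the proposition.

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
We bound the exponential in \eqref{eq:density} by one. On $\Omega$ the entries of $X$ agree with
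their truncations. After this replacement we drop $\one_\Omega$ and use the independence of the
rows. Since $|Zw_a|\le2L$ on $\cB$, Lemma~\ref{lem:llt} and $1+x\le e^x$ give
\begin{equation}\label{eq:rows}
\E\Big[\one_\Omega\frac{\mu_X(\cB)}{D_1D_2}\Big]\le\int_\cB\prod_af_w(Zw_a)\,\dd w
\le e^{CL^{12}}\int_\cB\Psi(w)\exp\Big(\frac1{\sqrt n}\sum_ap_w(Zw_a)\Big)\dd w.
\end{equation}
Let $m$ range over the finitely many monomials of degree one or three on $\R^4$, and put
$S_m(w):=n^{-1/2}\sum_am(w_a)$. The polynomial $p_w(Z\,\cdot)$ is a combination of these monomials
with coefficients $O(L^3)$. Hence, for some deterministic $\lambda\lesssim L^3$, the last
exponential in \eqref{eq:rows} is at most
\[
\exp\big(\lambda\max_m|S_m(w)|\big)\le2\sum_m\cosh\big(\lambda S_m(w)\big).
\]

For any signs $s_a\in\{\pm1\}$, the substitution $w_a\mapsto s_aw_a$ preserves Lebesgue measure,
the norms $|w_a|$, the matrices $\Gamma,Q$ and the product $\langle\uu,\vv\rangle$. It therefore
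preserves $\cB$ and $\Psi$, and inside the integral we may average $\cosh(\lambda S_m)$ over
independent uniform signs. As $m$ is odd and $|m(w_a)|\le L^3$, this average equals
\[
\prod_a\cosh\Big(\frac{\lambda m(w_a)}{\sqrt n}\Big)\le e^{\lambda^2L^6/2}\le e^{CL^{12}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:llt}]
Put $\theta:=A^{-1}y$, so that $|\theta|\le4L$. For $\omega\in\R^4$ let
$\zeta:=\theta+\ii\omega\in\C^4$. We write $\zeta\cdot x:=\sum_{j=1}^4\zeta_jx_j$ for the bilinear
product. Fourier inversion for $\varphi_K$, with the contour shifted by $\theta$, gives
\begin{equation}\label{eq:fourier}
f_w(y)=\frac1{(2\pi)^4}\int_{\R^4}e^{\frac12\zeta\cdot K\zeta-\zeta\cdot y}M(\zeta)\,\dd\omega,
\qquad M(\zeta):=\prod_b\E\,e^{n^{-1/2}\zeta\cdot(\widetilde\chi w_b)}.
\end{equation}
We split the integral at $|\omega|=\omega_0:=n^{1/2}L^{-4}$.

\emph{Low frequencies.} Let $|\omega|\le\omega_0$, and put $\delta:=n^{-1/2}L(L+|\omega|)$, so that
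$n^{-1/2}\le\delta\lesssim L^{-3}$. The centered random variable
$t_b:=n^{-1/2}\zeta\cdot(\chi w_b)$ satisfies $|t_b|\lesssim\delta|\chi|$. Its truncation
$\widetilde t_b:=t_b\one(|\chi|\le n^{1/4})$ satisfies
$|\Re\widetilde t_b|\le4L^2n^{-1/4}\le1$. By Assumption~\ref{ass}, truncating changes each of the
first three moments of $t_b$ by $O(\delta n^{-10})=O(\delta^4)$. Taylor's formula thus gives
\[
\E e^{\widetilde t_b}=1+\tfrac12\E t_b^2+\tfrac16\E t_b^3+O(\delta^4)
=\exp\big(\tfrac12\E t_b^2+\tfrac16\E t_b^3+O(\delta^4)\big).
\]
Multiplying over $b$, we find
\begin{equation}\label{eq:M}
M(\zeta)=e^{\frac12\zeta\cdot Q\zeta+\Delta},\qquad
\Delta=\frac{T(\zeta)}{\sqrt n}+O(n\delta^4),\qquad
T(\zeta):=\frac1{6n}\sum_b\E\big(\zeta\cdot(\chi w_b)\big)^3.
\end{equation}
Here $T$ is a homogeneous cubic polynomial with real coefficients of size $O(L^3)$. We have
$|\Delta|\lesssim n\delta^3\lesssim n^{-1/2}L^6+L^{-1}|\omega|^2$, and in particular
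$|\Delta|\le1+|\omega|^2/8$. From $|e^\Delta-1-\Delta|\le|\Delta|^2e^{|\Delta|}$ we get
\begin{equation}\label{eq:eDelta}
e^\Delta=1+\frac{T(\zeta)}{\sqrt n}+O\Big(\frac{L^6(L+|\omega|)^6}{n}\,e^{|\omega|^2/8}\Big).
\end{equation}
By the choice of $\theta$,
\[
\tfrac12\zeta\cdot A\zeta-\zeta\cdot y=-\tfrac12y\cdot A^{-1}y-\tfrac12\omega\cdot A\omega.
\]
So the integrand in \eqref{eq:fourier} equals
$e^{-\frac12y\cdot A^{-1}y}e^{-\frac12\omega\cdot A\omega}e^\Delta$. We insert \eqref{eq:eDelta}
and use $A\ge\frac12$ to integrate the error term. The integral of the two main terms can be
extended to all of $\R^4$ at a relative cost $O(e^{-c\omega_0^2})$. The low frequencies therefore
contribute
\[
\varphi_A(y)\Big(1+\frac{p_w(y)}{\sqrt n}+O\Big(\frac{L^{12}}n\Big)\Big),\qquad
p_w(y):=\E\,T(A^{-1}y+\ii g),
\]
where $g$ is a centered Gaussian vector in $\R^4$ with covariance $A^{-1}$. The terms of odd degree
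in $g$ have zero mean. Hence $p_w$ is real and odd, and its coefficients are $O(L^3)$.

\emph{High frequencies.} Let $|\omega|>\omega_0$. By \eqref{eq:M} at $\omega=0$, we have
$|M(\zeta)|\le M(\theta)\lesssim e^{\frac12\theta\cdot Q\theta}$. Since $K\ge\ell$, the integrand
in \eqref{eq:fourier} is $O(\varphi_A(y)e^{-\ell|\omega|^2/2})$. Finally,
\[
\int_{|\omega|>\omega_0}e^{-\ell|\omega|^2/2}\,\dd\omega\lesssim
\ell^{-2}\exp\big(-\tfrac14n^\epsilon L^{-8}\big)\le\frac1n.\qedhere
\]
\end{proof}

\appendix

\section{Proofs of Lemmas \ref{lem:sample} and \ref{lem:det}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
In this proof $X$ is fixed, and all expectations refer to $\mu_X$. By circular symmetry and
\eqref{eq:diag}, the covariance of $w_a\in\R^4$ is diagonal, with entries in $[0.9,1.1]$. Hence
$\max_a|w_a|\le L$ outside an event of probability $Cne^{-cL^2}$, and $\|\E\Gamma-1\|\le1/10$.

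The covariance $S$ of $w\in\R^{4n}$ has the eigenvalues of $\Sigma_1$ and $\Sigma_2$, each counted
twice. Thus $\|S\|\le1/\ell$ by \eqref{eq:Sigma}, and $\Tr S\le5n$ by \eqref{eq:diag}. Each entry
of $n\Gamma$ is a quadratic form in $w$ of norm at most one, so its variance is at most
$2\Tr S^2\le10n/\ell$. The entries of $\Gamma$ therefore have variance $O(n^{-\epsilon})$, and
Chebyshev's inequality gives $\mu_X(\cF)=1-o(1)$.

Given $\vv$, the product $\langle\uu,\vv\rangle$ is a circular complex Gaussian of variance
$V:=2\langle\vv,\Sigma_1\vv\rangle$. So $|\langle\uu,\vv\rangle|^2\ge V$ with conditional
probability $e^{-1}$. The variable $V$ is a nonnegative combination of independent exponential
variables, with $\E V=4\Tr\Sigma_1\Sigma_2$ and $\E V^2\le2(\E V)^2$. By the Paley--Zygmund
inequality, $V\ge\frac12\E V$ with probability at least $1/8$. Consequently
\[
\mu_X\big(|\langle\uu,\vv\rangle|^2\ge2\Tr\Sigma_1\Sigma_2\big)\ge\frac1{8e}.
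\]
If \eqref{eq:two} fails, the intersection of this event with $\cF$ lies in $\cB$. Hence
$\mu_X(\cB)\ge\frac1{8e}-o(1)\ge\frac1{30}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
Let $Y_{IJ}$ denote the submatrix of a matrix $Y$ with rows in $I$ and columns in $J$. The
Cauchy--Binet formula and the multilinearity of the determinant give
\[
D^z=\sum_{|I|=|J|}\eta^{2(n-|I|)}|\det(X-z)_{IJ}|^2,\qquad
\det(X-z)_{IJ}=\sum_{U\subset I\cap J}\pm z^{|U|}\det X_{I\setminus U,J\setminus U}.
\]
Distinct multilinear monomials in the entries of $X$ are orthogonal in $L^2(\P)$, both in the real
and in the complex case. Hence distinct minors of $X$ are orthogonal, and a $k\times k$ minor has
second absolute moment $k!/n^k$. Summing over $|U|=j$ and $|I\setminus U|=|J\setminus U|=k$, we
obtain
\begin{equation}\label{eq:duality}
\E D^z=\sum_{j=0}^n\binom nj|z|^{2j}\sum_{k=0}^{n-j}\binom{n-j}k^2\frac{k!}{n^k}\,\eta^{2(n-j-k)}
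=\E\big(|z|^2+|q+\eta|^2\big)^n,
\end{equation}
where $q$ is a circular complex Gaussian of variance $1/n$. The last equality follows from the
binomial theorem and $\E q^k\overline q^{k'}=\delta_{kk'}k!/n^k$.

We now use the inequality $x\le(1+\kappa)\exp(\frac x{1+\kappa}-1)$ and the Gaussian integral
\[
\E\exp\Big(\frac{n|q+\eta|^2}{1+\kappa}\Big)=\frac{1+\kappa}\kappa\,e^{n\eta^2/\kappa}
\le2ne^{n\ell}.
\]
Together with $\log(1+\kappa)\le\kappa$, they yield
\[
\E D^z\le2n\exp\Big(n\Big[\kappa+\frac{|z|^2}{1+\kappa}-1+\ell\Big]\Big).
\]
By \eqref{eq:kappa}, the square bracket equals $|z|^2-1+\ell(2+\kappa)$, which is at most
$|z|^2-1+3\ell$.
\end{proof}

\end{document}
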